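\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{thmA}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\ov{\overline}

\begin{document}

\title[Pumping solutions over hyperbolic groups]
{Pumping solutions to equations and inequations over hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Groves and Wilton showed that one can decide whether a finite system of equations and inequations over a torsion-free hyperbolic group has finitely many solutions, and whether it has finitely many up to conjugacy. We give a short proof from first principles, in which each algorithm is a search of a ball of computable radius. The proof uses neither limit groups, nor $\mathbb{R}$-trees, nor any earlier algorithm for solving equations.
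\end{abstract}

\maketitle

\section{Introduction}

The algorithmic theory of equations in groups begins with Makanin, who decided the solvability of equations in free monoids \cite{Mak1}, and then of equations and inequations in free groups \cite{Mak2,Mak3}. Rips and Sela \cite{RS} used their canonical representatives to reduce equations in a torsion-free hyperbolic group to the free case, and inequations were added by Sela \cite{Sela} and by Dahmani \cite{Dah}. Groves and Wilton \cite{GW} went on to ask how many solutions there are, and proved the two theorems below. Our purpose is to give an elementary proof of both.

\begin{thmA}\label{t:solutions}
Given a finite presentation of a torsion-free hyperbolic group $\Gamma$ and a finite system of equations and inequations with coefficients in $\Gamma$, one can decide whether the set of solutions is finite, and list it if it is.
\end{thmA}

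For a system without coefficients, every conjugate of a solution is a solution. The main theorem of \cite{GW} counts modulo this symmetry.

\begin{thmA}\label{t:classes}
Given a finite presentation of a torsion-free hyperbolic group $\Gamma$ and a finite system of equations and inequations without coefficients, one can decide whether the solutions fall into finitely many conjugacy classes. If they do, one can list exactly one solution from each class.
\end{thmA}

The proof in \cite{GW} runs two procedures in parallel. The one that detects infinite sets rests on Sela's $\Gamma$-limit groups, the Rips machine, JSJ decompositions and equational Noetherianity. The one that detects finitely many classes rests on the short homomorphisms of Dahmani and Groves \cite{DG}, and so on canonical representatives and on the solution of equations with rational constraints in free groups \cite{DGH}. Ciobanu and Elder \cite{CE} later gave a second proof of Theorem \ref{t:solutions}, which allows torsion and, for a fixed group, runs in polynomial space. It combines canonical representatives with the description of solution sets in free groups obtained by recompression \cite{CDE,DJP}. We know of no other proof of Theorem \ref{t:classes}.

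We replace all of this by one pumping statement, Theorem \ref{t:pump}. Roughly, it says that a long solution can be made shorter, and also arbitrarily long, without changing how it looks from the identity. Its proof quotes only the computability of the hyperbolicity constant, Dirichlet's approximation theorem, and the lemmas of Dickson and K\H{o}nig. In particular, the decidability of equations and inequations over $\Gamma$ is a by-product and not an input.

Three arguments account for the brevity, and each has a predecessor.
\begin{enumerate}
\item The passage from $\Gamma$ to words through cylinders and slices is due to Rips and Sela \cite{RS}, and our height function is a form of their difference function. In place of their construction of cylinders, we take the smallest sets with the required stability property and check that these stay close to geodesics. Summing exponentially small errors, as we do in that check, is in the spirit of Mineyev's bicombing \cite{Min}.
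\item To pump words we cut them at the occurrences of a few words of a given length. This is Plandowski's factorization \cite{Pla}; see also \cite{DGH}. We do not pass from each scale to the next, but simply exchange the pieces of two scales. High powers need separate treatment, as they do in \cite{Mak1,KP,DGH}; we use Dirichlet's theorem instead of linear Diophantine systems.
\item As in \cite{DG,GW}, a local condition selects finitely many members of each conjugacy class. Ours is a majority condition, which treats abelian and non-abelian solutions alike.
\end{enumerate}
The idea of controlling inequations by keeping words locally quasigeodesic is Dahmani's \cite{Dah}.

\begin{remark}
We obtain no useful bound on the running time. Groves and Wilton also apply Theorem \ref{t:classes}, together with Sela's structure theory, to enumerate the immutable subgroups of $\Gamma$. We do not revisit that application.
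\end{remark}

The paper is organized as follows. Section \ref{s:copies} fixes notation and states the pumping theorem. Section \ref{s:cylinders} converts relations in $\Gamma$ into identities between words, and Section \ref{s:pumping} pumps those words. Section \ref{s:infinite} shows that one long solution certifies that there are infinitely many. Section \ref{s:finite} shows that a bounded search finds such a certificate if there is one, and ends with two questions.

\section{Equations and copies}\label{s:copies}

Throughout, $\Gamma$ is a torsion-free hyperbolic group, given by a finite presentation with generating set $\A$. We write $d$ for the word metric, $\|g\|=d(1,g)$, and
\[
(x|y)_p=\tfrac12\bigl(d(p,x)+d(p,y)-d(x,y)\bigr),\qquad (x|y)=(x|y)_1 .
\]
Fix an integer $\delta\geq1$ such that, for all $x,y,z,p\in\Gamma$,
\begin{equation}\label{e:hyp}
(x|z)_p\geq\min\{(x|y)_p,(y|z)_p\}-\delta .
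\end{equation}
Equivalently,
\begin{equation}\label{e:four}
d(x,z)+d(y,p)\leq\max\{d(x,y)+d(z,p),\ d(y,z)+d(x,p)\}+2\delta .
\end{equation}
From a finite presentation of a hyperbolic group one can compute such a $\delta$ and a solution to the word problem \cite{Pap}. A \emph{computable} constant is one that can be computed from the presentation and from the parameters indicated.

\begin{definition}
Let $T\geq1$ be an integer. Elements $g,g'\in\Gamma$ are \emph{$T$-close} if $g=g'$ or $(g|g')>T$. Let $G\subseteq\Gamma$ be a finite symmetric set containing $1$. A \emph{$T$-copy} of $G$ is a map $f\colon G\to\Gamma$ such that $f(g)$ is $T$-close to $g$ for all $g$, and $f(gg')=f(g)f(g')$ whenever $g,g',gg'\in G$.
\end{definition}

Since $(g|g')\leq\min\{\|g\|,\|g'\|\}$, an element of length at most $T$ is $T$-close only to itself. Note also that a copy satisfies $f(1)=1$ and $f(g^{-1})=f(g)^{-1}$.

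\begin{theorem}\label{t:pump}
There is an integer $N$, computable from $s$ and $T$, such that the following hold for every symmetric set $G\ni 1$ with at most $s$ elements.
\begin{enumerate}
\item $G$ has a $T$-copy $f$ with $\|f(g)\|\leq N$ for all $g\in G$.
\item If $\|g\|>N$ for some $g\in G$, then $G$ has infinitely many $T$-copies.
\end{enumerate}
\end{theorem}

The proof occupies Sections \ref{s:cylinders} and \ref{s:pumping}. Let us first see what the theorem says about equations.

A \emph{system} $\Sigma=1$, $\Lambda\neq1$ consists of two finite sets of reduced words in the variables $X_1,\dots,X_n$, the coefficients $\A$, and their inverses. An \emph{assignment} is a homomorphism $h$ from the free group on these letters to $\Gamma$ that sends each coefficient to itself. It is a \emph{solution} if it kills every word of $\Sigma$ and no word of $\Lambda$. For a system without coefficients we omit the letters $\A$. Put $\|h\|=\max_i\|h(X_i)\|$.

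For $J\subseteq\{1,\dots,n\}$, let $u_J$ be the product of the $X_j$ with $j\in J$, in increasing order. Let $V$ be the set of all prefixes of the coefficients, of the words $u_J$, and of the words in $\Sigma\cup\Lambda$. An assignment $h'$ is a \emph{$T$-copy} of $h$ if $h'(v)$ is $T$-close to $h(v)$ for every $v\in V^{\pm1}$. A $T$-copy of a solution is a solution, since $1$ is $T$-close only to itself. Likewise, if $\|h\|>T$ then $\|h'\|>T$.

\begin{corollary}\label{c:pump}
There is an integer $N(T)\geq T$, computable from $T$ and the system, such that the following hold for every solution $h$.
\begin{enumerate}
\item $h$ has a $T$-copy $h'$ with $\|h'\|\leq N(T)$.
\item If $\|h\|>N(T)$, then $h$ has infinitely many $T$-copies.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{t:pump} to $G=h(V^{\pm1})$ with $s=2\,\#V$. A $T$-copy $f$ of $G$ fixes the coefficients. Define $h'(X_i)=f(h(X_i))$. By induction on the length of $v$, we have $h'(v)=f(h(v))$ for all $v\in V$, and hence for all $v\in V^{\pm1}$. So $h'$ is a $T$-copy of $h$, and it determines $f$.
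\end{proof}

\section{Cylinders and straight words}\label{s:cylinders}

Let $\B$ be the ball of radius $47\delta$ in $\Gamma$, identity included, regarded as an alphabet. Let $\pi\colon\B^*\to\Gamma$ be evaluation. For a word $w$, we write $|w|$ for its length, and $\ov w$ for the word obtained by reversing $w$ and inverting each letter. Let $\beta$ be the number of elements in the ball of radius $6\delta$.

\begin{definition}
A word over $\B$ is \emph{straight} if, for each of its factors $u$ and each of its factors $uv$,
\[
|u|\leq\beta\bigl(\|\pi(u)\|+42\delta\bigr)
\quad\text{and}\quad
\|\pi(uv)\|\geq\|\pi(u)\|+\|\pi(v)\|-92\delta .
\]
\end{definition}

Fix $G$ as in Theorem \ref{t:pump}. An \emph{edge} is a pair $(x,y)$ with $x^{-1}y\in G$. A \emph{triangle} is an ordered triple, any two entries of which form an edge. There are at most $s^2$ orbits of triangles under left multiplication. The goal of this section is the following version of the canonical representatives of \cite{RS}.

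\begin{proposition}\label{p:canonical}
There is an integer $L$, computable from $s$, with the following property. To each edge $(x,y)$ one can assign a straight word $w(x,y)$, which represents $x^{-1}y$ and depends only on $x^{-1}y$, so that $w(y,x)=\ov{w(x,y)}$ and every triangle $(x,y,z)$ admits factorizations
\[
w(x,y)=P_x\,c_{xy}\,\ov{P_y},\qquad
w(y,z)=P_y\,c_{yz}\,\ov{P_z},\qquad
w(z,x)=P_z\,c_{zx}\,\ov{P_x}
\]
in which $c_{xy}$, $c_{yz}$ and $c_{zx}$ have length at most $L$.
\end{proposition}

\subsection{Cylinders}

Let
\[
I(x,y)=\{p\mid (x|y)_p\leq2\delta\}=\{p\mid d(x,p)+d(p,y)\leq d(x,y)+4\delta\}.
\]
By \eqref{e:four}, any $p,q\in I(x,y)$ satisfy
\begin{equation}\label{e:line}
d(p,q)\leq|d(x,p)-d(x,q)|+6\delta .
\end{equation}
In particular, at most $\beta$ points of $I(x,y)$ lie at any given distance from $x$.

Put $\rho_p(y,z)=2^{-(y|z)_p/2\delta}$. We need the chain inequality familiar from the construction of visual metrics \cite[Chapter 7]{GH}.

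\begin{lemma}\label{l:chain}
If $k\geq1$ and $\sigma=\sum_{i=1}^k\rho_p(y_{i-1},y_i)$, then $\rho_p(y_0,y_k)\leq2\sigma$.
\end{lemma}

\begin{proof}
Choose $j$ so that the terms before the $j$th, and also those after it, sum to at most $\sigma/2$. By induction on $k$, each of $\rho_p(y_0,y_{j-1})$, $\rho_p(y_{j-1},y_j)$ and $\rho_p(y_j,y_k)$ is at most $\sigma$; we omit the first if $j=1$ and the last if $j=k$. Now apply \eqref{e:hyp} at most twice.
\end{proof}

Set $D=s^2(5\delta+1)\beta$ and $R=2\delta\lceil\log_2(64\delta D)\rceil$. Then $R>3\delta$ and
\begin{equation}\label{e:sum}
D\sum_{t\in\frac12\mathbb{Z},\ t\geq R}2^{-t/2\delta}\ \leq\ 8\delta D\,2^{-R/2\delta}\ <\ \tfrac14 .
\end{equation}

\begin{definition}
Let $p\in\Gamma$. A \emph{$p$-move} replaces an unordered edge $\{a,b\}$ by $\{a,c\}$, where $(a,b,c)$ is a triangle with $(b|c)_p\geq R$. The \emph{cylinder} $Z(x,y)$ of an edge is the set of all $p$ such that $\{x,y\}$ can be reached, by a possibly empty sequence of $p$-moves, from an edge $\{x_0,y_0\}$ with $(x_0|y_0)_p=0$.
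\end{definition}

Cylinders are equivariant, and $Z(x,y)=Z(y,x)$ contains the vertices of every geodesic from $x$ to $y$. Moves are reversible, and $(y|z)_p\geq(y|z)_x-d(x,p)$. Hence, for every triangle $(x,y,z)$,
\begin{equation}\label{e:stable}
p\in Z(x,y)\iff p\in Z(x,z)\qquad\text{whenever } d(x,p)\leq(y|z)_x-R .
\end{equation}
The only thing to check is that cylinders are thin.

\begin{lemma}\label{l:thin}
$Z(x,y)\subseteq I(x,y)$.
\end{lemma}

\begin{proof}
Let $p\in Z(x,y)$, and take a shortest sequence of $p$-moves as in the definition. By induction on the number of moves, $p\in I(a,b)$ for every edge $\{a,b\}$ of the sequence before the last. No edge is repeated, so the moves use distinct triangles $(a,b,c)$, each with $p\in I(a,b)$ and $t=(b|c)_p\geq R$.

We claim that at most $D$ of these triangles have a given value of $t$. Since $t>3\delta$, \eqref{e:hyp} gives $(a|c)_p\leq3\delta$. The identity
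\[
d(a,p)=(b|c)_a-t+(a|b)_p+(a|c)_p
\]
then confines $d(a,p)$ to $5\delta+1$ values, once $t$ and the orbit of the triangle are known. As $a^{-1}p\in I(1,a^{-1}b)$, there are at most $(5\delta+1)\beta$ possibilities for $a^{-1}p$. This element determines the triangle within its orbit, and the claim follows.

By \eqref{e:sum}, the sum of $\rho_p(b,c)$ over all the moves is less than $1/4$. Label the endpoints so that the moves carry $x_0$ to $x$ and $y_0$ to $y$. By Lemma \ref{l:chain}, either $x_0=x$ or $(x_0|x)_p>2\delta$, and similarly for $y$. If $(x|y)_p>2\delta$, then at most two applications of \eqref{e:hyp} give $(x_0|y_0)_p>0$, a contradiction.
\end{proof}

\subsection{Slices}

\begin{proof}[Proof of Proposition \ref{p:canonical}]
Fix an edge $(x,y)$, and write $Z=Z(x,y)$ and $t(p)=d(x,p)$. Define the \emph{height} of $p\in Z$ by
\begin{align*}
\eta_{xy}(p)={}&\#\{q\in Z\mid d(p,q)\leq10\delta\}\\
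&+2\,\#\{q\in Z\mid d(p,q)>10\delta,\ t(q)<t(p)\}.
\end{align*}
If $p,q\in Z$ and $d(p,q)>10\delta$, then $|t(p)-t(q)|>4\delta$ by \eqref{e:line}, so the point nearer to $x$ is farther from $y$. Therefore $\eta_{xy}+\eta_{yx}=2\,\#Z$. Moreover,
\begin{equation}\label{e:monotone}
t(p')>t(p)+20\delta\ \Longrightarrow\ \eta_{xy}(p')>\eta_{xy}(p).
\end{equation}
Indeed, each $q\in Z$ either contributes $2$ to the height of $p'$ or contributes $0$ to that of $p$, and $q=p$ contributes strictly more to the former.

The \emph{slices} $S_1,\dots,S_k$ are the non-empty level sets of $\eta_{xy}$, in increasing order of height. Being torsion-free, $\Gamma$ acts freely on its non-empty finite subsets, so we may choose a point of each such subset equivariantly. Let $p_i$ be the chosen point of $S_i$, let $p_0=x$ and $p_{k+1}=y$, and put $t_i=t(p_i)$. Define $w(x,y)$ to be the word with letters $p_i^{-1}p_{i+1}$, for $0\leq i\leq k$. It depends only on $x^{-1}y$, and $w(y,x)=\ov{w(x,y)}$.

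\emph{The letters lie in $\B$.} By \eqref{e:monotone}, and since $t\leq d(x,y)+4\delta$ on $Z$,
\begin{equation}\label{e:order}
t_j\geq t_i-20\delta\qquad\text{for } i\leq j .
\end{equation}
If $1\leq i<k$ and $t_{i+1}>t_i+41\delta$, then a point $q$ of a geodesic from $x$ to $y$ with $t(q)=t_i+21\delta$ has height strictly between those of $p_i$ and $p_{i+1}$. This is impossible, so $d(p_i,p_{i+1})\leq47\delta$ by \eqref{e:line}. Since $x\in Z$, \eqref{e:monotone} also gives $d(x,p_1)\leq20\delta$, and symmetrically $d(p_k,y)\leq20\delta$.

\emph{The word is straight.} Let $i\leq j$. At least $j-i-1$ of the points $p_i,\dots,p_j$ are distinct, and by \eqref{e:order} the function $t$ takes values in $[t_i-20\delta,t_j+20\delta]$ on them. Hence
\begin{equation}\label{e:count}
j-i\leq\beta(t_j-t_i+42\delta).
\end{equation}
Also $t_j-t_i\leq d(p_i,p_j)\leq t_j-t_i+46\delta$, by \eqref{e:line} and \eqref{e:order}. Both conditions for straightness follow.

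\emph{The factorizations.} Let $(x,y,z)$ be a triangle, and put $\lambda_x=(y|z)_x$. If $\lambda_x<R+30\delta$, let $P_x$ be empty. Otherwise, take $p$ on a geodesic from $x$ to $y$ with $t(p)=\lfloor\lambda_x\rfloor-R-30\delta$. By \eqref{e:stable}, the two cylinders $Z(x,y)$ and $Z(x,z)$, and their heights $\eta_{xy}$ and $\eta_{xz}$, agree where $t\leq\lambda_x-R-10\delta$. By \eqref{e:monotone}, this region contains every point of either cylinder whose height is at most that of $p$. So the two sequences of slices agree up to and including the slice of $p$. Let $P_x$ be the corresponding common prefix of $w(x,y)$ and $w(x,z)$. By \eqref{e:monotone} again, its endpoint $x'=x\pi(P_x)$ satisfies
\[
\lambda_x-R-51\delta\leq d(x,x')\leq\lambda_x-R-10\delta ,
\]
and the lower bound holds for empty $P_x$ too. Define $P_y$, $y'$ and $P_z$ in the same way.

Now $\lambda_x+\lambda_y=d(x,y)$. If $P_x$ and $P_y$ are both non-empty, then $t(y')-t(x')\geq2R+20\delta$, so by \eqref{e:order} the prefix $P_x$ and the suffix $\ov{P_y}$ of $w(x,y)$ do not overlap. In every case $t(y')-t(x')\leq2R+106\delta$. By \eqref{e:count}, the word $c_{xy}$ between them has length at most $L=\beta(2R+148\delta)$. The other two sides are treated identically.
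\end{proof}

\subsection{Straightness is local}

The next lemma is the usual local-to-global principle, in the form that we need. Let $\kappa\geq\beta(T+137\delta)$ be an integer. Write $w\equiv w'$ if $w$ and $w'$ have the same prefixes, the same suffixes and the same factors of length at most $4\kappa$. This is a congruence on $\B^*$ whose index is finite and computably bounded. A word shorter than $4\kappa$ is alone in its class.

\begin{lemma}\label{l:local}
If $w$ is straight and $w'\equiv w$, then $\pi(w')$ is $T$-close to $\pi(w)$, and $\|\pi(w')\|\geq|w'|/2\kappa-2$.
\end{lemma}

\begin{proof}
We may assume that both words have length at least $4\kappa$. Cut $w'$ into $k$ blocks of length between $\kappa$ and $2\kappa$, the first of length exactly $\kappa$. Let $q_i$ be the value of the first $i$ blocks. Two consecutive blocks form a factor of $w$, so
\[
d(q_{i-1},q_i)\geq T+95\delta\quad\text{and}\quad(q_{i-1}|q_{i+1})_{q_i}\leq46\delta .
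\]
We claim that $(q_{i-1}|q_k)_{q_i}\leq47\delta$ for $1\leq i<k$. This holds for $i=k-1$. If it holds for $i+1$, then
\[
(q_{i+1}|q_k)_{q_i}=d(q_i,q_{i+1})-(q_i|q_k)_{q_{i+1}}>47\delta ,
\]
and \eqref{e:hyp} gives it for $i$.

The claim implies that $d(q_{i-1},q_k)>d(q_i,q_k)$ for each $i$, so $\|\pi(w')\|\geq k\geq|w'|/2\kappa$. It also gives $(q_1|\pi(w'))=\|q_1\|-(q_0|q_k)_{q_1}>T+\delta$. The same argument applies to $w$, with the same $q_1$. Hence $(\pi(w)|\pi(w'))>T$.
\end{proof}

\section{Pumping}\label{s:pumping}

Let $\mu$ be a homomorphism from $\B^*$ to a monoid with at most $m$ elements. Let $W$ be a set of at most $s$ words that is closed under $w\mapsto\ov w$. A \emph{relation} is a pair $(u,v)$ with $u,v,uv\in W$.

\begin{definition}
A \emph{copy} of $W$ is a map $F\colon W\to\B^*$ such that $\mu(F(w))=\mu(w)$ and $F(\ov w)=\ov{F(w)}$ for all $w$, and $F(uv)=F(u)F(v)$ for every relation. It is \emph{longer} if $|F(w)|\geq|w|$ for all $w$, strictly for some $w$. \emph{Shorter} copies are defined by the opposite inequalities.
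\end{definition}

\begin{proposition}\label{p:words}
There is an integer $N_0$, computable from $s$ and $m$, such that if $W$ contains a word of length greater than $N_0$, then $W$ has both a longer and a shorter copy.
\end{proposition}

A word has \emph{period} $p\geq1$ if any two of its letters at distance $p$ are equal. Put $Q=5^{4s^2}$ and $E=2Q(m!+m+2)$. A \emph{high power} is a word that, for some $p$, has period $p$ and length at least $Ep$. The proof of the proposition has two cases.

\subsection{If there is a high power}

Suppose that some word of $W$ has a factor of period $p$ and length at least $Ep$. In any word, call an interval a \emph{run} if it has period $p$, has length at least $2p$, and is maximal with these properties. Its \emph{core} is what remains when its first $p$ and last $p$ letters are removed. Distinct runs share fewer than $p$ letters, since otherwise their union would have period $p$. So a core meets no other run. By hypothesis, some word of $W$ has a run of length $\lambda_0\geq Ep$.

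Let $(u,v)$ be a relation. A run of $uv$ \emph{crosses} if it has $\lambda'>0$ letters in $u$ and $\lambda''>0$ letters in $v$. At most one crossing run has $\lambda'\geq p$, and at most one has $\lambda''\geq p$, so at most two runs cross. Thus all the relations together produce at most $4s^2$ numbers $\lambda',\lambda''$. By Dirichlet's theorem on simultaneous approximation, there is an integer $q$ with $1\leq q\leq Q$ such that each $q\lambda'/\lambda_0$ and each $q\lambda''/\lambda_0$ is within $1/5$ of an integer. Put $\phi(\lambda)=\lfloor q\lambda/\lambda_0+1/2\rfloor$. Then $\phi(\lambda_0)\geq1$, and
\begin{equation}\label{e:additive}
\phi(\lambda'+\lambda'')=\phi(\lambda')+\phi(\lambda'')\qquad\text{for every crossing run.}
\end{equation}
If $\phi(\lambda)\neq0$ then $\phi(\lambda)\leq2q\lambda/\lambda_0\leq2Q\lambda/Ep$, and so
\begin{equation}\label{e:room}
\lambda\geq\bigl(m!\,\phi(\lambda)+m+2\bigr)p .
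\end{equation}

Define $F_+(w)$ by inserting $m!\,\phi(\lambda)$ whole periods into the core of each run of $w$, where $\lambda$ is the length of that run. Define $F_-(w)$ by deleting the same number. It does not matter where in the core this is done: the result has period $p$, the same first and last $p$ letters as the run, and the prescribed length. In particular $F_\pm(\ov w)=\ov{F_\pm(w)}$. By \eqref{e:room}, there is room for each deletion, and at least $m$ whole periods remain in any core that is changed. Every element $a$ of our monoid satisfies $a^m=a^{m+m!}$, so $\mu(F_\pm(w))=\mu(w)$.

Consider a relation $(u,v)$. A run of $uv$ that does not cross is a run of $u$ or of $v$. For a crossing run, the part in $u$ is a run of $u$ if $\lambda'\geq2p$, and its core then lies in the core of the whole. If $\lambda'<2p$ then $\phi(\lambda')=0$, by \eqref{e:room}. The same holds for the part in $v$, and this accounts for all runs of $u$ and $v$. So \eqref{e:additive} gives $F_\pm(uv)=F_\pm(u)F_\pm(v)$. Thus $F_+$ is a longer copy and $F_-$ is a shorter one.

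\subsection{If there is no high power}

Suppose now that no word of $W$ has a high power as a factor. Let $r\geq1$. Call a word \emph{critical} if it has length $2r$ and is a prefix or suffix of a word of $W$. There are at most $2s$ critical words. Cut each $w\in W$ at the midpoint of every occurrence of a critical word, and call the resulting factors its \emph{$r$-pieces}. If $|w|<2r$ then $w$ is a single piece, possibly empty. Otherwise its first and last pieces have length exactly $r$. The pieces of $\ov w$ are the bars of those of $w$, in reverse order.

Let $(u,v)$ be a relation. The cuts of $uv$ at distance at least $r$ from the junction of $u$ and $v$ are exactly the cuts of $u$ and of $v$. Two occurrences of the same critical word are more than $2r/E$ apart, or else they would span a high power. So there are at most $2sE$ further cuts. Let $a$ be the last piece of $u$ and $b$ the first piece of $v$. The sequence of pieces of $uv$ is then obtained from that of $u$ followed by that of $v$ on replacing $a,b$ by pieces $d_1,\dots,d_e$, where
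\begin{equation}\label{e:junction}
ab=d_1\cdots d_e,\qquad e\leq2sE+1 .
\end{equation}

Fix an ordering of $W$, and hence of the relations. Form a list $\mathcal{L}_r$ consisting of the first piece of each word of $W$, then the pieces $d_1,\dots,d_e$ of each relation, and then the bars of all these. Last pieces appear among the bars. The list has at most $k=2s+2s^2(2sE+1)$ entries, each of length less than $4r$. Let $\ell_r\in\{0,\dots,4r\}^k$ be the vector of their lengths, padded with zeros. The \emph{type} $\tau_r$ records the number $e$ for each relation, which entries of $\mathcal{L}_r$ are equal, and the image of each entry under $\mu$. The number of possible types has a bound $\tau$ computable from $s$ and $m$.

Call a sequence $(\tau_r,\ell_r)_{r=1,2,\dots}$, with $\tau_r\in\{1,\dots,\tau\}$ and $\ell_r\in\{0,\dots,4r\}^k$, \emph{bad} if there are no $r<r'$ with $\tau_r=\tau_{r'}$ and $\ell_r\leq\ell_{r'}$ coordinatewise. Dickson's lemma says that every infinite sequence in $\mathbb{N}^k$ has a term that is coordinatewise at most a later term. Hence no infinite sequence is bad. The finite bad sequences form a finitely branching tree, which is therefore finite by K\H{o}nig's lemma. Exhaustive search finds an $r_0$ such that no sequence of length $r_0$ is bad. Put $N_0=2r_0$.

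So for our set $W$ there are $r<r'\leq r_0$ with $\tau_r=\tau_{r'}$ and $\ell_r\leq\ell_{r'}$. Let $\theta$ send each entry of $\mathcal{L}_r$ to the corresponding entry of $\mathcal{L}_{r'}$, and fix all other words. Because the types agree, $\theta$ is well defined, commutes with bars and preserves $\mu$. It also carries each identity \eqref{e:junction} at scale $r$ to the corresponding identity at scale $r'$:
\[
\theta(a)\theta(b)=\theta(d_1)\cdots\theta(d_e).
\]
Therefore, applying $\theta$ to each $r$-piece of each word defines a copy of $W$. No piece is shortened. If $|w|>N_0$, then the first piece of $w$ grows from length $r$ to length $r'$. So this copy is longer. The same construction with the roles of $r$ and $r'$ exchanged gives a shorter copy. This completes the proof of Proposition \ref{p:words}. \qed

\medskip

The image of a copy is again a set of at most $s$ words closed under bars, and a composition of copies is a copy. Iterating the proposition, we obtain the following.

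\begin{corollary}\label{c:words}
$W$ has a copy all of whose words have length at most $N_0$. If $W$ contains a word of length greater than $N_0$, then the words in copies of $W$ have unbounded length.
\end{corollary}

\subsection{Back to the group}

\begin{proof}[Proof of Theorem \ref{t:pump}]
Apply Proposition \ref{p:canonical} to $G$. Let $W$ consist of the words $w(1,g)$ for $g\in G$; the words $P_x$, $c_{xy}$ and $P_xc_{xy}$ for each of the three sides of each triangle with first vertex $1$; and the bars of all these. Then $\#W\leq20s^2$. Let $\kappa=\max\{L,\beta(T+137\delta)\}$, and let $\mu$ be the quotient map by the congruence $\equiv$. Let $N_0$ be the constant of Proposition \ref{p:words} for these data, and put $N=47\delta N_0$.

Given a copy $F$ of $W$, define $f(g)=\pi(F(w(1,g)))$. By Lemma \ref{l:local}, $f(g)$ is $T$-close to $g$. Since $F$ commutes with bars, $f(g^{-1})=f(g)^{-1}$. Suppose that $g,g',gg'\in G$, and consider the triangle $(x,y,z)=(1,g,gg')$. Its factorizations show that $\pi(c_{xy}c_{yz}c_{zx})=1$. These three words are shorter than $4\kappa$, so $F$ fixes them. Hence
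\[
F(w(x,y))=F(P_x)\,c_{xy}\,\ov{F(P_y)},
\]
and similarly for the other two sides. Multiplying the three values gives $f(g)f(g')f(gg')^{-1}=1$. So $f$ is a $T$-copy of $G$.

Part (1) now follows from the first assertion of Corollary \ref{c:words}. If $\|g\|>N$ then $|w(1,g)|>N_0$, so copies $F$ contain arbitrarily long words. Every word of $F(W)$ is a factor of $F(w(1,g'))$ for some $g'\in G$. By Lemma \ref{l:local}, $\max_{g'}\|f(g')\|$ is unbounded as $F$ varies, which proves (2).
\end{proof}

\section{When there are infinitely many}\label{s:infinite}

By Corollary \ref{c:pump}, one solution with $\|h\|>N(1)$ certifies that there are infinitely many solutions. For conjugacy classes we must ensure that pumping does more than conjugate. In this section the system has no coefficients.

\begin{definition}
An assignment $h$ is \emph{$K$-centred} if, for every family $\mathcal{J}$ of $2^{n-1}$ non-empty subsets of $\{1,\dots,n\}$, there are elements $g,g'$, possibly equal, of the set $\{h(u_J)^{\pm1}\mid J\in\mathcal{J}\}$ with $(g|g')\leq K$.
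\end{definition}

Informally, no majority of the elements $h(u_J)$ points in a single direction. The condition can be checked using the word problem.

\begin{lemma}\label{l:finite}
A conjugacy class contains only finitely many $K$-centred assignments.
\end{lemma}

\begin{proof}
Fix $h_0$ in the class, and put $C_0=\max_J\|h_0(u_J)\|$ and $C=C_0+2K+2\delta$. Let $h=ph_0p^{-1}$ be $K$-centred. For $g=h(u_J)^{\pm1}$ we have
\[
C_0\geq d(p,gp)\geq d(p,g)-\|p\|=\|g\|-2(p|g).
\]
So if $\|g\|>C$ then $(p|g)>K+\delta$, and any two such elements $g,g'$ have $(g|g')>K$. As $h$ is $K$-centred, fewer than $2^{n-1}$ of the $2^n$ sets $J$ satisfy $\|h(u_J)\|>C$.

Hence, for each $i$, there is a set $J$ not containing $i$ such that $h(u_J)$ and $h(u_{J\cup\{i\}})$ both have length at most $C$. Now $u_{J\cup\{i\}}u_J^{-1}=vX_iv^{-1}$, where $v$ is a product of distinct $X_j$ with $j<i$. Therefore
\[
\|h(X_i)\|\leq2C+2\sum_{j<i}\|h(X_j)\| ,
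\]
which bounds $\|h\|$ in terms of $C$ and $n$.
\end{proof}

\begin{lemma}\label{l:preserved}
If $T\geq K+2\delta$, then a $T$-copy of a $K$-centred assignment is $(K+2\delta)$-centred.
\end{lemma}

\begin{proof}
Suppose that $g_1$ is $T$-close to $g$ and that $g_1'$ is $T$-close to $g'$. If $(g_1|g_1')>K+2\delta$, then at most two applications of \eqref{e:hyp} give $(g|g')>K$.
\end{proof}

\begin{proposition}\label{p:infinite}
If there is a $K$-centred solution $h$ with $\|h\|>N(K+2\delta)$, then there are infinitely many conjugacy classes of solutions.
\end{proposition}

\begin{proof}
By Corollary \ref{c:pump} and Lemma \ref{l:preserved}, there are infinitely many $(K+2\delta)$-centred solutions. Apply Lemma \ref{l:finite}.
\end{proof}

\section{When there are finitely many}\label{s:finite}

It remains to see that the certificates of Section \ref{s:infinite}, if they exist, can be found in a ball of computable radius.

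\subsection{Solutions}

\begin{proof}[Proof of Theorem \ref{t:solutions}]
Compute $N_1=N(1)$ and $N_2=N(N_1)$, and list the solutions with $\|h\|\leq N_2$. If one of them has $\|h\|>N_1$, then there are infinitely many solutions, by Corollary \ref{c:pump}(2). Otherwise the list is complete. Indeed, by Corollary \ref{c:pump}(1), any solution with $\|h\|>N_1$ would have an $N_1$-copy $h'$ with $N_1<\|h'\|\leq N_2$.
\end{proof}

\subsection{Conjugacy classes}

Suppose again that there are no coefficients, and put $K_0=2^{n+2}\delta$.

\begin{lemma}\label{l:exists}
Every conjugacy class contains a $K_0$-centred assignment.
\end{lemma}

\begin{proof}
Choose $h$ in the class to minimize $\sum_J\|h(u_J)\|$, and suppose that the condition fails for a family $\mathcal{J}$. Write $K_0=2k$ and $Y=\{h(u_J)^{\pm1}\mid J\in\mathcal{J}\}$. Then $(g|g')>2k$ for all $g,g'\in Y$, and in particular $\|g\|>2k$. Let $p$ be the point at distance $k$ from $1$ on a geodesic to some element of $Y$. For every $g\in Y$ we have $(p|g)\geq k-\delta$, so $d(p,g)$ and $d(1,gp)=d(p,g^{-1})$ are both at most $\|g\|-k+2\delta$. By \eqref{e:four},
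\[
d(p,gp)+\|g\|\leq\max\{2k,\ 2\|g\|-2k+4\delta\}+2\delta ,
\]
and therefore $\|p^{-1}gp\|\leq\|g\|-2k+6\delta$.

So conjugation by $p$ decreases $2^{n-1}$ terms of the sum by at least $2k-6\delta$ each. It increases each of the other $2^{n-1}-1$ terms with $J\neq\emptyset$ by at most $2k$. The sum falls by at least $2k-3\cdot2^n\delta>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:classes}]
Compute $N_1=N(K_0+4\delta)$ and $N_2=N(N_1)$, and list the solutions with $\|h\|\leq N_2$. If one of them is $(K_0+2\delta)$-centred and has $\|h\|>N_1$, then there are infinitely many conjugacy classes, by Proposition \ref{p:infinite}.

Suppose that there is no such solution on the list. Then every $K_0$-centred solution has $\|h\|\leq N_1$. For otherwise, Corollary \ref{c:pump}(1) would give an $N_1$-copy $h'$ with $N_1<\|h'\|\leq N_2$, and $h'$ would be $(K_0+2\delta)$-centred by Lemma \ref{l:preserved}. By Lemma \ref{l:exists}, the list therefore meets every conjugacy class of solutions.

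Finally, two solutions $h$ and $h'$ are conjugate exactly when the equations $t^{-1}h(X_i)t=h'(X_i)$, for $1\leq i\leq n$, have a common solution $t$. Theorem \ref{t:solutions} decides this, so we can discard all but one member of each class.
\end{proof}

\subsection{Questions}

The absence of torsion was used only once, to choose a point of each slice equivariantly. Theorem \ref{t:solutions} is known for groups with torsion \cite{CE}, by way of twisted word equations.

\begin{question}
Is there a proof of Theorem \ref{t:pump} for all hyperbolic groups that is as short as the one above?
\end{question}

All of our constants are explicit except $r_0$, which comes from Dickson's lemma.

\begin{question}
Can the two scales in Section \ref{s:pumping} be found by an equally simple argument that gives an elementary bound on $N_0$?
\end{question}

\end{document}
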